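# The Real-Data Cost of Valid Inference with Synthetic Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic data supports valid inference on a new task once its error has been calibrated on exchangeable tasks. Calibration consumes real data, and we determine how much. Suppose that $B$ real responses, Gaussian with variance $\sigma^2$, can be collected sequentially across the calibration tasks. We construct a confidence bound whose coverage is exactly $1-\alpha$ for every exchangeable law of the errors. For i.i.d. errors with a regular density, its mean squared distance from the oracle bound is
$$\big(1+o(1)\big)\,\frac{c^2\sigma^2\log^2 B}{4B},\qquad c=1.3069\ldots$$
No valid procedure improves the rate, at any regular distribution, and no procedure with asymptotically tight coverage improves the constant. Up to a squared logarithm, one real response is therefore as useful as one perfectly measured task. Sample sizes fixed in advance cannot beat $B^{-2/3}$. The optimal design samples each task until a running sum crosses the boundary $\pm c\sigma\sqrt t$. Validity and the optimal rate extend to arbitrary bounded responses.

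## 1 Introduction

Synthetic data is attractive because real data is expensive. A language model can answer a survey question or judge a pair of outputs far more cheaply than a person can. Its answers carry an unknown bias, however, and that bias has to be measured somewhere. Tan and Zrnic [1] showed that it can be measured on other tasks. If those tasks are exchangeable with the target, a quantile of their real–synthetic gaps turns a synthetic estimate into a valid confidence interval.

This moves the expense to the calibration tasks, where it appears to be paid twice. Many tasks are needed to locate a quantile, and many responses are needed within each task to measure its gap. The AI evaluation experiment in [1] uses about 280,000 human votes. The case for synthetic data thus depends on a question that [1] does not address: *how much real data does calibration need?*

We answer this question, including the leading constant. The benchmark is the oracle bound, which uses the true quantile of the gaps.

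| Calibration data | Mean squared distance from the oracle bound |
|---|---|
| $B$ tasks with exactly known gaps (classical) | order $1/B$ |
| $B$ responses, allocated in advance | at least order $B^{-2/3}$ (Theorem 4) |
| $B$ responses, collected sequentially | $(0.427\ldots+o(1))\,\sigma^2\log^2B/B$ (Theorems 2 and 3) |

The second expense can therefore be removed almost entirely. The optimal procedure takes only $O(\log B)$ responses from an average task, yet it covers the population estimand with probability exactly $1-\alpha$ (Theorem 1). Its leading constant depends on neither $\alpha$ nor the distribution of the gaps.

### 1.1 Preview of sequential calibration

The following argument is informal, and Section 3 makes it exact. To calibrate a threshold $q$, we need the fraction of tasks whose gap $\Delta$ exceeds $q$. Deciding whether $\Delta>q$ for one task takes about $(\Delta-q)^{-2}$ responses. An unbiased estimate of the indicator is much cheaper.

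Let $S_t$ be the sum of $t$ unit-variance responses, centered so that their mean is $\mu=\Delta-q$. Stop at the first time $\tau$ at which $|S_t|$ reaches $c\sqrt t$. For one value of $c$, the probability of continuing past time $t$ decays like $t^{-1/2}$ until the drift becomes visible at $t\approx\mu^{-2}$. For that value, $\mathbb E\tau$ is proportional to $1/|\mu|$. Wald's identity then gives
$$\mathbb E S_\tau=\mu\,\mathbb E\tau\ \propto\ \operatorname{sign}(\mu).$$
So the stopped sum estimates the indicator. Averaging $1/|\mu|$ over a density of gaps gives a logarithmic cost. Since $S_\tau^2=c^2\tau$, the variance is logarithmic too, and the product of the two is $\log^2B$.

The same $c$ governs the lower bound. The hardest alternative perturbs the density of the gaps by a multiple of $1/(x-q)$. Against this alternative, no design extracts more than $1/c^2$ units of Fisher information per response.

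### 1.2 Related work

**Inference with synthetic data.** Besides [1], historical tasks are used for calibration by Huang, Wu and Wang [2], Lin, Wang and Iyengar [3], and Huang and Wang [4]. These works take the real sample sizes as given. The methods of [1, 3] handle the unobserved gaps conservatively, through a confidence set for each task. Prediction-powered inference [5] and its active version [6] use real data from the target task itself.

**Conformal prediction and empirical Bayes.** With exactly known gaps, our problem is solved by conformal prediction [7]. Noisy calibration labels are studied in [8, 9], and non-monotone losses in [10]. Empirical Bayes intervals [11, 12] cover latent effects asymptotically, from a given set of measurements. Our validity argument borrows the running error count of online conformal prediction [13, 14] and the random choice of an iterate from online-to-batch conversion [15].

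**Nested simulation and populations of coins.** The closest technical work estimates the probability that a conditional mean exceeds a threshold [16, 17]. Giles and Haji-Ali [18] reach error $\epsilon$ with $O(\epsilon^{-2}\log^2\epsilon)$ samples by adaptive multilevel Monte Carlo. The squared logarithm as an upper bound for estimation is thus due to them. Lee and Valiant [19] use a stopped random walk to estimate the fraction of coins of one type when the two types are separated. Wang et al. [20] study related functionals in infinite-armed bandits. To our knowledge, the matching lower bound, the constant, the design that attains it, and exact coverage at this cost are new.

**Square-root boundaries.** The exit exponents of these boundaries were found by Breiman [21] and Shepp [22]. The constant $c$ also appears in the sharp martingale inequalities of Davis [23].

## 2 Preliminaries

Task $j$ has a real distribution with mean $\theta_j$. The generator supplies a synthetic estimate $\tilde\theta_j$, such as a synthetic sample mean. The *gap* is $\Delta_j=\theta_j-\tilde\theta_j$. The target task has gap $\Delta^*=\theta^*-\tilde\theta^*$ and no real data.

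Since $\tilde\theta^*$ is known, an upper bound $\hat q$ for $\Delta^*$ gives the confidence bound $\tilde\theta^*+\hat q$ for $\theta^*$. We study one endpoint. A two-sided interval follows by treating the gaps and their negatives at level $\alpha/2$, each with half of the budget.

**Assumption 1 (Task exchangeability).** The gaps $\Delta_1,\dots,\Delta_B,\Delta^*$ are exchangeable.

This follows from the weaker of the two exchangeability conditions in [1]. A *response* is a real observation from task $j$ with $\tilde\theta_j$ subtracted.

**Assumption 2 (Gaussian responses).** Given the gaps, the responses are independent. Those from task $j$ have law $\mathcal N(\Delta_j,\sigma^2)$, with $\sigma$ known.

Section 5.1 replaces Assumption 2 by boundedness. A *procedure with budget $B$* collects at most $B$ responses. It chooses the task for each one using earlier responses and independent randomness, and then returns $\hat q\in[-\infty,\infty]$. It is *valid* if $P(\Delta^*\le\hat q)\ge1-\alpha$ whenever Assumption 1 holds.

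We measure efficiency for i.i.d. gaps with law $G$, and write $\bar G(x)=P(\Delta>x)$. Call $G$ *regular* if it has a bounded density $g$ and there are $q^*$ and $K$ with
$$\bar G(q^*)=\alpha,\qquad g_*:=g(q^*)>0,\qquad |g(x)-g_*|\le K|x-q^*|\ \text{ for all }x.$$
Regularity implies
$$|\bar G(x)-\alpha+g_*(x-q^*)|\le \tfrac K2(x-q^*)^2. \tag{1}$$
The *risk* of a procedure and its natural scale are
$$\mathcal R_B=\mathbb E\big[\min\{(\hat q-q^*)^2,\kappa^2\}\big],\qquad \rho_B=\frac{\sigma\log B}{\sqrt B}.$$
The truncation level $\kappa>0$ is fixed and arbitrary, and it allows for infinite outputs. Outside theorem statements, we rescale so that $\sigma=1$.

Finally, define the even function
$$\chi(y)=e^{y^2/2}-y\int_0^y e^{u^2/2}\,du .$$
It satisfies $\chi(0)=1$, $\chi''=-e^{y^2/2}$ and $\chi''-y\chi'=-\chi$. Being strictly concave, it has a unique positive root, $c=1.3069\ldots$

Put $\chi_+=\max(\chi,0)$ and $I=\int\chi_+$. Concavity gives $I\ge c>1$. Let $V$ have density $\chi_+/I$ and distribution function $H$. Let $\zeta=V+N$, with $N$ an independent standard normal. Write $\psi$ and $\Psi$ for the density and distribution function of $\zeta$, which is symmetric.

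## 3 Valid inference via sequential calibration

### 3.1 Probing one task

Fix an integer $n\ge2$. A *probe at $q$* opens a fresh task, with gap $\Delta$, and subtracts $q$ from its responses. It joins the partial sums by independent Brownian bridges. This yields a Brownian motion $S$ with drift $\mu=\Delta-q$, whose path up to time $t$ requires $\lceil t\rceil$ responses.

After observing $S_1$, the probe stops at $\tau=1$ with probability $1-\chi_+(S_1)$. Otherwise it stops at
$$\tau=\min\big\{n,\ \inf\{t\ge1:|S_t|=c\sqrt t\}\big\}.$$
It uses $\lceil\tau\rceil\le n$ responses and returns
$$Y=H(S_1)+\frac{S_\tau-S_1}{2I},\qquad Z=\frac nI\,\mathbf 1\{\tau=n\}.$$
Let
$$\ell(\Delta,q)=\Psi\big((\Delta-q)\sqrt n\big).$$
This is the probability that the randomized bound $q+\zeta/\sqrt n$ fails to cover $\Delta$.

**Lemma 1.** For every fixed $\Delta$ and $q$:

1. $P(\tau>t)=I\,t^{-1/2}\psi(\mu\sqrt t)$ for $1\le t<n$. At $t=n$, the same expression equals $P(\tau=n)$.
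2. $\mathbb EY=\ell(\Delta,q)$ and $\mathbb EZ=-\partial_q\ell(\Delta,q)$.
3. $|Y|\le\frac32+\frac{c\sqrt\tau}{2I}\le2\sqrt n$ and $0\le Z\le n$.

*Proof.* Let $\tau'$ be the stopping time without truncation at $n$. We claim that for $t\ge1$,
$$P(\tau'>t\mid S_t)=t^{-1/2}\chi_+(S_t/\sqrt t). \tag{2}$$
Given $S_t$, the law of the earlier path does not depend on $\mu$, so we may take $\mu=0$. In logarithmic time, $S_u/\sqrt u$ is then a stationary and reversible Ornstein–Uhlenbeck process. Hence
$$O_s=S_{te^{-s}}/\sqrt{te^{-s}},\qquad 0\le s\le\log t,$$
is a diffusion with generator $\frac12(\partial_y^2-y\partial_y)$, started at $S_t/\sqrt t$.

Both sides of (2) vanish if $|O_0|\ge c$. Otherwise $e^{s/2}\chi(O_s)$, stopped on leaving $(-c,c)$, is a bounded martingale that vanishes at the exit. Therefore
$$\chi(O_0)=\sqrt t\ \mathbb E\big[\chi(O_{\log t})\,\mathbf 1\{\text{no exit}\}\mid O_0\big].$$
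Since $O_{\log t}=S_1$, the expectation on the right is $P(\tau'>t\mid S_t)$. This proves (2). Averaging over $S_t/\sqrt t\sim\mathcal N(\mu\sqrt t,1)$ gives part 1.

Next, $\mathbb EH(S_1)=\Psi(\mu)$. By Wald's identity and part 1,
$$\mathbb E(S_\tau-S_1)=\mu\int_1^n I\,t^{-1/2}\psi(\mu\sqrt t)\,dt=2I\big[\Psi(\mu\sqrt n)-\Psi(\mu)\big].$$
Thus $\mathbb EY=\Psi(\mu\sqrt n)$. Part 1 also gives $\mathbb EZ=\sqrt n\,\psi(\mu\sqrt n)$, which completes part 2.

For part 3, either $\tau=1$, or both $|S_1|\le c$ and $|S_\tau|\le c\sqrt\tau$. The bounds follow from $I\ge c>1$. ∎

### 3.2 From unbiased probes to exact coverage

Probe outputs can be negative or large, so a rank argument does not apply. We instead build the distribution of $\hat q$ gradually and keep an unbiased account of its miscoverage.

The state consists of a measure $\nu$ on thresholds, the unassigned mass $R=1-\nu(\mathbb R)$, and a number $\Lambda$. Initially $\nu=0$ and $\Lambda=0$. Tasks are opened in order and never revisited. Two operations change the state, with parameters chosen from the past.

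- **Place** mass $w$ at $q$. Add $w\delta_q$ to $\nu$, run a probe at $q$, and add $wY$ to $\Lambda$.
- **Move** mass $w$ from $q$ to $q'$. Transfer this mass within $\nu$, run a probe at a uniform point between $q$ and $q'$, and add $-w(q'-q)Z$ to $\Lambda$.

Tasks may also be sampled without changing the state.

The *safety rule* halts the procedure before a probe in two cases. The first is that fewer than $n$ responses remain. The second is that the operation could violate $0\le\alpha-\Lambda\le R$ for some $|Y|\le2\sqrt n$ or $0\le Z\le n$.

On halting or finishing, the procedure draws a fresh $\zeta$ and returns
$$\hat q=q+\zeta/\sqrt n,\qquad q\sim\nu+(\alpha-\Lambda)\,\delta_{-\infty}+(R-\alpha+\Lambda)\,\delta_{+\infty}. \tag{3}$$
The safety rule ensures that this mixture is a probability distribution.

**Theorem 1.** Under Assumptions 1 and 2, every procedure of this form satisfies
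$$P(\theta^*\le\tilde\theta^*+\hat q)=1-\alpha .$$

*Proof.* Let $\nu_j$ and $\Lambda_j$ be the state after task $j$, held constant after halting. The increment $\nu_j-\nu_{j-1}$ is determined by the history before task $j$. For either operation, Lemma 1 gives
$$\mathbb E(\Lambda_j-\Lambda_{j-1})=\mathbb E\int\ell(\Delta_j,q)\,(\nu_j-\nu_{j-1})(dq).$$
That history is generated from $\Delta_1,\dots,\Delta_{j-1}$ and independent noise. By exchangeability, we may replace $\Delta_j$ by $\Delta^*$ on the right. Summing over $j\le B$ yields $\mathbb E\Lambda=\mathbb E\int\ell(\Delta^*,q)\,\nu(dq)$. By (3),
$$P(\Delta^*>\hat q)=\mathbb E\Big[\int\ell(\Delta^*,q)\,\nu(dq)+\alpha-\Lambda\Big]=\alpha.\qquad∎$$

### 3.3 An optimal procedure

It remains to choose the operations. We spend almost the whole budget on one Newton step toward $q^*$, and move almost all of the mass to the result. A small reserve of mass then corrects the remaining difference between $\Lambda$ and $\alpha$. Below, $\bar Y$ denotes the average output of the probes just run.

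**Algorithm 1: Sequential calibration**

**Require:** budget $B\ge3$ and level $\alpha\in(0,1)$. Set
$$\lambda=\log B,\qquad\eta=\lambda^{-1/6},\qquad n=\lceil B/(\eta\lambda^2)\rceil,\qquad m=\lceil\eta B/\lambda\rceil .$$
The safety rule applies throughout.

1. Collect $\lfloor B^{2/5}\rfloor$ responses from each of $\lfloor B^{1/2}\rfloor$ tasks. Let $\bar F(x)$ be the fraction of their sample means that exceed $x$. With $b=B^{-1/10}$, set
$$q_0=\inf\{x:\bar F(x)\le\alpha\},\qquad \hat g=\frac{\bar F(q_0-b)-\bar F(q_0+b)}{2b}>0 .$$
2. For $i=0,\dots,4$, run $m$ probes at $q_i$ without changing the state, and set $q_{i+1}=q_i+(\bar Y-\alpha)/\hat g$.
3. Place total mass $1-\eta^2$ at $q_5$, in $T=\lceil(1-\sqrt\eta)B/(I\hat g\lambda)\rceil$ equal operations. Set $q_6=q_5+(\bar Y-\alpha)/\hat g$.
4. Move all of this mass from $q_5$ to $q_6$, in $m$ equal operations.
5. For $j=1,\dots,\lceil\log_{16}B\rceil$, set $a_j=(\alpha-\Lambda)/R$ and $p_j=q_6+(\alpha-a_j)/\hat g$. Place total mass $15R/16$ at $p_j$, in $\lceil m2^{-j}\rceil$ equal operations.

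**Ensure:** the bound $\tilde\theta^*+\hat q$, with $\hat q$ drawn from (3).

**Theorem 2.** Algorithm 1 uses at most $B$ responses and has coverage exactly $1-\alpha$ under Assumptions 1 and 2. If the gaps are i.i.d. from a regular $G$, then
$$\limsup_{B\to\infty}\frac{\mathcal R_B}{\rho_B^2}\le\frac{c^2}{4},\qquad P(|\hat q-q^*|>\kappa)=O(1/B).$$

The proof is in Appendix A.1. The algorithm needs no knowledge of $G$.

For comparison, the conformal quantile of $M$ exactly known gaps has asymptotic variance $\alpha(1-\alpha)/(Mg_*^2)$. So $B$ responses do the work of
$$M\sim\frac{4\alpha(1-\alpha)}{c^2\sigma^2g_*^2}\cdot\frac{B}{\log^2B}$$
perfectly measured tasks.

## 4 Limits of calibration

The following bounds hold at each regular $G$ separately. They apply even to procedures tailored to $G$, provided those procedures remain valid elsewhere.

**Theorem 3.** Under Assumption 2, every sequence of valid procedures and every regular $G$ satisfy
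$$\liminf_{B\to\infty}\frac{\mathcal R_B}{\rho_B^2}\ge\frac{c^2}{4e}.$$
If the coverage under $G$ is $1-\alpha+o(\rho_B)$, the lower bound improves to $c^2/4$.

Translate so that $q^*=0$. For a function $\omega:(0,\infty)\to[0,1]$ with $\omega(u)/u$ bounded, define
$$v(u)=g_*\frac{\omega(|u|)}{u},\qquad s(x,t)=\frac{\int v(u)\,e^{ux-u^2t/2}\,du}{\int g(u)\,e^{ux-u^2t/2}\,du}.$$
This is the score in direction $v$ of a task whose $t$ responses sum to $x$. The next lemma, proved in Appendix A.2, bounds it for every possible outcome.

**Lemma 2.** For every $\epsilon>0$ there is $r>0$ such that $g\ge g_*/2$ on $[-r,r]$ and, whenever $\omega$ vanishes on $(r,\infty)$,
$$|s(x,t)|\le(1+\epsilon)\sqrt t/c\qquad\text{for all }x\in\mathbb R,\ t\ge1 .$$

*Proof of Theorem 3.* Fix $\epsilon$ and take $r$ from Lemma 2. Let $G_\delta$ have density $g+\delta v$, and suppose that $|\delta v|\le\beta g$ with $\beta\le1/8$. Expectations are under $G$ unless they carry a subscript.

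*The likelihood ratio.* Suppose the procedure collects $t_j$ responses with sum $x_j$ from task $j$. Its own sampling choices cancel from the likelihood ratio of $G_\delta$ to $G$, which is therefore
$$L=\prod_j(1+y_j),\qquad y_j=\delta\,s(x_j,t_j).$$
Unsampled tasks have $y_j=0$. Since $s$ is a posterior mean of $v/g$, we have $|y_j|\le\beta$. Lemma 2 and the budget give, on every outcome,
$$\sum_jy_j^2\le A:=(1+\epsilon)^2\delta^2B/c^2 .$$
The products $\prod_j(1+2y_j)$ and $\prod_j(1+4y_j)$ are the likelihood ratios of $G_{2\delta}$ and $G_{4\delta}$, so both have mean one. For $|y|\le\beta$ and an absolute constant $C$,
$$(1+y)^2\le(1+2y)\,e^{y^2/(1-2\beta)},\qquad(1+y)^4\le(1+4y)\,e^{Cy^2}.$$
Hence
$$\mathbb EL^2\le e^{A/(1-2\beta)},\qquad\mathbb EL^4\le e^{CA}. \tag{4}$$

*The alternative.* Fix $z>0$ and take
$$\delta=z/\sqrt B,\qquad h=\log^2B/\sqrt B,\qquad\omega=\mathbf 1_{[h,r]} .$$
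We may use $\beta=2\delta/h\to0$, and both moments in (4) stay bounded. The difference $\bar G_\delta-\bar G$ is nonnegative everywhere. On $[-h,h]$ it equals
$$\delta g_*\log(r/h)=(1+o(1))\,g_*z\rho_B/2 .$$

It suffices to consider a subsequence along which $\mathcal R_B=O(\rho_B^2)$. Then $P(|\hat q|>h)\to0$ under $G$, and by (4) also under $G_\delta$. Validity under $G_\delta$ says that $\mathbb E_\delta\bar G_\delta(\hat q)\le\alpha$. Therefore
$$\mathbb E\big[L(\alpha-\bar G(\hat q))\big]\ge(1-o(1))\,g_*z\rho_B/2 .$$

Let $U$ be $\hat q$ clipped to $[-\kappa,\kappa]$, so that $\mathbb EU^2=\mathcal R_B$. By (1), $\alpha-\bar G(\hat q)=g_*U+O(U^2)$. Hölder's inequality and (4) give $\mathbb E[LU^2]=O(\mathcal R_B^{3/4})=o(\rho_B)$. Thus
$$\mathbb E[LU]\ge(1-o(1))\,z\rho_B/2. \tag{5}$$

*Conclusion.* By Cauchy–Schwarz and (4),
$$\liminf\frac{\mathcal R_B}{\rho_B^2}\ge\frac{z^2}4\,e^{-(1+\epsilon)^2z^2/c^2}.$$
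Taking $z=c$ and $\epsilon\to0$ proves the first claim.

Under the coverage condition, $\mathbb EU=o(\rho_B)$, so (5) also holds with $L-1$ in place of $L$. As in the Chapman–Robbins bound [24], we obtain
$$\liminf\frac{\mathcal R_B}{\rho_B^2}\ge\frac{z^2}{4\,(e^{(1+\epsilon)^2z^2/c^2}-1)} .$$
Let $z\to0$ and then $\epsilon\to0$. ∎

Sequential collection is essential to this rate.

**Theorem 4.** Suppose that Assumption 2 holds and that the number of responses from each task is chosen before any response is seen. Then every sequence of valid procedures has $\liminf B^{2/3}\mathcal R_B>0$ at every regular $G$.

The proof is in Appendix A.3. The theorem allows unequal sample sizes and any analysis of the data, including the population-level procedures of [1].

## 5 Extensions

### 5.1 Arbitrary bounded responses

Votes and survey ratings are not Gaussian. However, bounded responses can be converted into exactly Gaussian ones at a constant overhead. The conversion is a Bernoulli factory [25], built from the Poisson thinning device of exact simulation [26].

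**Theorem 5.** Replace Assumption 2 by the following condition: given the tasks, responses are independent, and those from task $j$ are i.i.d. in $[-1,1]$ with mean $\Delta_j$.

1. There is a valid procedure with coverage at most $1-\alpha+e^{-\Omega(B)}$ and with $\mathcal R_B=O(\log^2B/B)$ at every regular $G$.
2. For responses in $\{-1,1\}$, every sequence of valid procedures has $\mathcal R_B=\Omega(\log^2B/B)$ at every regular $G$ on $[-1,1]$.

The proof is in Appendix A.4. The response distributions may differ arbitrarily across tasks.

### 5.2 Expected length

The same constant determines the smallest expected length of a bound, with no condition on overcoverage. To state this, suppose that $G$ is regular and has no mass above $x_+$. Suppose also that $g$ is nonincreasing on $[x_-,x_+]$, where $x_-<q^*<x_+$, and that $g'(q^*)<0$. For example, $x_-$ may be the mode of a unimodal density. Let $\bar q$ be $\hat q$ clipped to $[x_-,x_+]$.

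**Theorem 6.** Under Assumption 2, every sequence of valid procedures satisfies
$$\mathbb E\bar q-q^*\ge(1-o(1))\,\frac{|g'(q^*)|}{g(q^*)}\cdot\frac{c^2\sigma^2\log^2B}{8B},$$
and Algorithm 1 attains this bound.

The proof is in Appendix A.5.

### 5.3 What if the tasks are not exchangeable?

Take any fixed list of tasks, and draw the calibration tasks from it uniformly with replacement. These draws are exchangeable with a uniformly chosen member of the list. By Theorem 1, the coverage probabilities of the listed tasks average to exactly $1-\alpha$. This requires no assumption on how the list arose.

### 5.4 A lower bound for nested simulation

Inequality (4) also shows that the complexity in [18] is optimal over Lipschitz densities, among methods that see a scenario only through its noisy samples.

To see this, let $G$ be regular with a Lipschitz density and $q^*=0$. Take $\delta=B^{-1/2}$, $h=B^{-1/4}$ and
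$$\omega(u)=\min\{1,\ (u/h-1)_+,\ (2-2u/r)_+\}.$$
The densities $g+\delta v$ are uniformly Lipschitz, and $\bar G_\delta(0)-\bar G(0)\sim g_*\rho_B/4$.

Suppose an estimator of $P(\Delta>0)$ has mean squared error $o(\rho_B^2)$ under $G$. By (4) and Cauchy–Schwarz, its mean under $G_\delta$ is $\bar G(0)+o(\rho_B)$. Its bias there is of order $\rho_B$. Uniform error $\epsilon$ therefore requires $\Omega(\epsilon^{-2}\log^2\epsilon)$ samples.

## 6 Discussion

Calibrating a generator does not require measuring any typical task accurately. It is optimal to glance at many tasks and to follow only the few whose gaps stay close to the threshold. This prescription applies when new responses can be directed to chosen tasks, as on an evaluation platform or a survey panel. It also requires a large supply of tasks, of order $B/\log B$.

Several limitations remain. Coverage is marginal over the target task and over the procedure's randomization. The estimands are means, and the exact constant is proved only for Gaussian responses with known variance. Coverage is exact at every budget, but the efficiency results are asymptotic. The tuning of Algorithm 1 was chosen for the proof, and at small budgets its safety rule can force an uninformative output. We report no experiments. Theorem 1 permits any choice of operations, so the tuning can be changed without affecting validity.

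## A Deferred proofs

### A.1 Proof of Theorem 2

The budget claim follows from the safety rule, and the coverage claim from Theorem 1. Now let the gaps be i.i.d. from a regular $G$, and let $B$ be large. Constants may depend on $G$, $\alpha$ and $\kappa$, and $\tilde O$ hides powers of $\lambda$. Write $\rho=\rho_B$, $\gamma=B^{-1/11}$ and $e_i=q_i-q^*$.

We analyze the run that ignores the safety rule and has unlimited tasks and responses. We will construct an event $\mathcal E$ of probability $1-O(B^{-2})$ on which the rule never halts, so that the two runs agree.

We use Freedman's inequality [27]. For martingale differences bounded by $M$, the probability that some partial sum reaches $x$ in absolute value while the conditional variances sum to at most $\Sigma$ is at most
$$2\exp\{-x^2/(2\Sigma+2Mx/3)\}.$$

**Moments of a probe.** Averaging Lemma 1 over $G$ gives $P(\tau>t)=(I/t)\,\mathbb E\,g(q+\zeta/\sqrt t)$. Integrating over $t$ and using part 3 of the lemma, we obtain, uniformly in $q$,
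$$\mathbb E\tau=O(\lambda),\qquad\mathbb EY^2=O(\lambda),\qquad\mathbb EZ^2=O(n). \tag{6}$$
Regularity gives $\mathbb E\,g(q+\zeta/\sqrt t)=g_*+O(|q-q^*|+t^{-1/2})$. So for $|q-q^*|\le1/\lambda$,
$$\mathbb E\lceil\tau\rceil\le Ig_*\lambda+O(1),\qquad\mathbb EY^2\le(1+o(1))\frac{c^2g_*\lambda}{4I}. \tag{7}$$
The mean of $Y$ is $\bar G_n(q):=\mathbb E\,\bar G(q+\zeta/\sqrt n)$. By (1) and $\mathbb E\zeta=0$,
$$\bar G_n(q)=\alpha-g_*(q-q^*)+O\big((q-q^*)^2+1/n\big). \tag{8}$$

**The pilot.** Gaussian tails and the Dvoretzky–Kiefer–Wolfowitz inequality give $\|\bar F-\bar G\|_\infty=\tilde O(B^{-1/5})$ with probability $1-O(B^{-2})$. We include this event in $\mathcal E$. On it, $|e_0|=\tilde O(B^{-1/5})$ and $|\hat g-g_*|=\tilde O(B^{-1/10})$. In particular,
$$|e_0|\le\gamma,\qquad|\hat g/g_*-1|\le\gamma,\qquad T\asymp B/\lambda .$$

**Batches.** A *batch* consists of the probes in one iteration of Step 2, in Step 3, in Step 4, or in one round of Step 5. Its outputs are i.i.d. given the past. In Step 4, we take the output to be $Y'=-(q_6-q_5)Z$.

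Denote a batch average minus its conditional mean by $\xi_0,\dots,\xi_4$ in Step 2, by $\xi_5$ in Step 3, by $\xi'$ in Step 4, and by $\xi^{(j)}$ in Step 5.

Consider a batch of size $k$ whose outputs are bounded by $M$ and have second moment at most $\varsigma^2$. With probability $1-O(B^{-3})$, all its centered partial sums, divided by $k$, are
$$O\big(\varsigma\sqrt{\lambda/k}+M\lambda/k\big). \tag{9}$$
We include these $O(\lambda)$ events in $\mathcal E$. The bound (9) is $\tilde O(B^{-1/2})$ in Steps 2 and 3. It is $\tilde O(B^{-1/4})$ in Step 5, where $k\ge mB^{-1/4}/2$.

Below, $\|\cdot\|$ is the $L^2$ norm restricted to $\mathcal E$. To bound it for a batch error, we keep only the conditions in $\mathcal E$ that precede the batch and use the conditional variance. Each estimate on a quantity computed before a batch uses only those earlier conditions.

**Steps 2 and 3.** As long as $|e_i|\le\gamma$, equation (8) gives
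$$e_{i+1}=\xi_i/\hat g+O(\gamma|e_i|+1/n).$$
By induction, $|e_i|\le\gamma$ for all $i\le6$, and
$$|e_5|\le C\Big(\gamma^6+1/n+\sum_{i<5}|\xi_i|\Big)=\tilde O(B^{-1/2}),\qquad e_6=\xi_5/\hat g+\tilde O(\gamma B^{-1/2}).$$
By (6), $\|e_5\|^2=O(\lambda/m)=O(\rho^2/\eta)$. By (7) and the choice of $T$,
$$\|e_6\|^2\le(1+o(1))\,\frac1{g_*^2}\cdot\frac{c^2g_*\lambda}{4I}\cdot\frac{Ig_*\lambda}{B}=(1+o(1))\,\frac{c^2\rho^2}4. \tag{10}$$

**Step 4.** Here $|q_6-q_5|=\tilde O(B^{-1/2})$. The outputs are therefore $\tilde O(B^{1/2})$, with second moment $\tilde O(1)$, and (9) is again $\tilde O(B^{-1/2})$. Since $n/m\sim\eta^4$, equation (6) gives
$$\|\xi'\|^2=O\Big(\frac nm\cdot\frac{\rho^2}\eta\Big)=O(\eta^3\rho^2).$$
The conditional mean of $Y'$ is $\bar G_n(q_6)-\bar G_n(q_5)$. After this step, $\Lambda=(1-\eta^2)(\alpha+d)$, where
$$d=\bar G_n(q_6)-\alpha+\xi_5+\xi'=\xi'+\tilde O(\gamma B^{-1/2}).$$
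The last equality holds because $\xi_5$ cancels against the term $-g_*e_6$ from (8). Now $a_1-\alpha=-(1-\eta^2)d/\eta^2$, so
$$|a_1-\alpha|=\tilde O(B^{-1/2}),\qquad\|a_1-\alpha\|=O(\rho/\sqrt\eta).$$

**Step 5.** The update of the state gives
$$a_{j+1}=a_j-15\big(\bar G_n(p_j)+\xi^{(j)}-a_j\big).$$
As long as $|a_j-\alpha|\le\gamma$, equation (8) and the definition of $p_j$ give
$$|\bar G_n(p_j)-a_j|\le C\big(|e_6|+\gamma|a_j-\alpha|+1/n\big).$$
There are $O(\lambda)$ rounds, and $(1+C\gamma)^{O(\lambda)}\to1$. Hence, by induction,
$$|a_j-\alpha|\le2|a_1-\alpha|+C\sum_{i<j}\big(|\xi^{(i)}|+|e_6|+1/n\big)=\tilde O(B^{-1/4}).$$
This is below $\gamma$, which closes the induction. Since $\|\xi^{(i)}\|=O(2^{i/2}\rho/\sqrt\eta)$ by (6), we conclude that
$$|p_j-q^*|=\tilde O(B^{-1/4}),\qquad\|p_j-q^*\|=O(2^{j/2}\rho/\sqrt\eta). \tag{11}$$

**The safety rule never halts.** In Steps 3 and 4 we have $R\ge\eta^2$. By (8) and (9), $\alpha-\Lambda-\alpha R=\tilde O(B^{-1/2})$ throughout these steps. Any possible outcome of one operation changes this quantity by $\tilde O(B^{-1/2})$.

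In a round of Step 5 that starts with unassigned mass $R_0$, we have $R\ge R_0/16$. Both corresponding quantities are then $R_0\cdot\tilde O(B^{-1/4})$. So in every case, $(\alpha-\Lambda)/R=\alpha+o(1)$ after any possible outcome.

For the budget, Step 1 uses at most $B^{9/10}$ responses. There are at most $8m$ probes outside Step 3, and by (6) their conditional mean costs sum to $O(\eta B)$. By (7), those in Step 3 sum to at most $(1-\sqrt\eta)B+O(B/\lambda)$.

Each cost lies in $[0,n]$, so its conditional variance is at most $n$ times its conditional mean. By Freedman's inequality, the probability that the preceding conditions hold and the total cost exceeds $(1-\sqrt\eta/2)B$ is at most
$$2\exp\{-\Omega(\eta B/n)\}=2\exp\{-\Omega(\lambda^{5/3})\}.$$
We exclude this event from $\mathcal E$. Since $n=o(\sqrt\eta B)$, at least $n$ responses always remain.

**The risk.** On $\mathcal E$, the final measure has mass $1-\eta^2$ at $q_6$ and mass $15\eta^216^{-j}$ at $p_j$. The unassigned mass is at most $1/B$. Therefore
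$$\mathcal R_B\le\|e_6\|^2+15\eta^2\sum_j16^{-j}\|p_j-q^*\|^2+\frac{\mathbb E\zeta^2}n+\kappa^2\Big(\frac1B+P(\mathcal E^c)\Big).$$
By (11) and $1/n\le\eta\rho^2$, every term after the first is $O(\eta\rho^2)$. The risk bound now follows from (10).

Finally, on $\mathcal E$ all thresholds in the support of $\nu$ are within $o(1)$ of $q^*$, and $\zeta$ has Gaussian tails. Hence $P(|\hat q-q^*|>\kappa)=O(1/B)$. ∎

### A.2 Proof of Lemma 2

Choose $\epsilon'\in(0,1/2)$ with $(1-\epsilon')^{-2}\le1+\epsilon$. Choose $r_0$ so that $g\ge(1-\epsilon')g_*$ on $[-r_0,r_0]$. Pairing $u$ with $-u$ and using $0\le\omega\le1$, we have for $x\ge0$
$$|s(\pm x,t)|\le\frac{1}{1-\epsilon'}\cdot\frac{F_1(r)}{F_2(r_0)},$$
where
$$F_1(a)=\int_0^a\frac{\sinh(ux)}{u}\,e^{-u^2t/2}\,du,\qquad F_2(a)=\int_0^a\cosh(ux)\,e^{-u^2t/2}\,du .$$
Now $F_2(\infty)=\sqrt{\pi/(2t)}\,e^{x^2/(2t)}$ and $\partial_xF_1(\infty)=F_2(\infty)$. It follows that
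$$\frac{F_1(\infty)}{F_2(\infty)}=\sqrt t\,D(x/\sqrt t),\qquad D(y)=e^{-y^2/2}\int_0^ye^{u^2/2}\,du .$$
Since $D'(y)=1-yD(y)=e^{-y^2/2}\chi(y)$, the maximum of $D$ on $[0,\infty)$ is $D(c)=1/c$.

Put $t_0=4/(\epsilon'r_0^2)$. If $t\ge t_0$ and $x\le r_0t/2$, Chebyshev's inequality gives
$$F_2(r_0)/F_2(\infty)=P\big(|x/t+N/\sqrt t|\le r_0\big)\ge1-\epsilon'.$$
This proves the claim in that case.

Otherwise $t\le t_0+2x/r_0$. For $0\le u\le r_0/2$, we then have $u^2t/2\le1/(2\epsilon')+ux/2$. Integrating over $[r_0/4,r_0/2]$ gives
$$F_2(r_0)\ge\frac{r_0}8\,e^{-1/(2\epsilon')}\,e^{r_0x/8}.$$
Also $F_1(r)\le rxe^{rx}$. For $r\le r_0/16$, the ratio $F_1(r)/F_2(r_0)$ is therefore at most $Cr$, where $C$ depends only on $\epsilon'$ and $r_0$. Choose $r$ so that $Cr\le1/c$. Since $t\ge1$, the claim follows. ∎

### A.3 Proof of Theorem 4

Translate so that $q^*=0$. Take
$$h=B^{-1/3},\qquad\delta=h/4,\qquad\omega(u)=(u/h)\,\mathbf 1\{u\le h\}.$$
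For large $B$, $g+\delta v$ is a density, and Lemma 2 gives $|s(x,t)|\le C\sqrt t$.

The $L^1$ distance between the densities of $\mathcal N(ut,t)$ and $\mathcal N(-ut,t)$ is at most $2u\sqrt t$. So for a task with a fixed number $t$ of responses,
$$\mathbb E|s|\le\frac{g_*}h\int_0^h2u\sqrt t\,du=g_*h\sqrt t,\qquad\text{and hence}\qquad\mathbb Es^2\le Cht .$$
Given the allocation, the tasks are independent and each score has mean zero. Thus $\mathbb EL^2\le\exp(C\delta^2hB)=O(1)$.

On the other hand, $\bar G_\delta(x)=\bar G(x)+\frac{g_*}4(h-|x|)_+$. With $U$ as in Section 4, this gives
$$\bar G_\delta(\hat q)\ge\alpha+g_*h/4-C|U| .$$
Validity under $G_\delta$ now implies $g_*h/4\le C\,\mathbb E[L|U|]=O(\sqrt{\mathcal R_B})$. ∎

### A.4 Proof of Theorem 5

To simulate one Gaussian response from a task with gap $\Delta$, repeat the following round until it accepts.

1. Draw $z$ with density proportional to $e^{-z^2/2+|z|}$.
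2. Draw $k\sim\mathrm{Poisson}(2|z|)$ and collect responses $X_1,\dots,X_k$.
3. Accept $z$ with probability $\prod_{i\le k}(1+\operatorname{sign}(z)X_i)/2$.

Given $z$, the acceptance probability is $e^{-|z|+z\Delta}$. The accepted value thus has density proportional to $e^{-z^2/2+z\Delta}$, so it is exactly $\mathcal N(\Delta,1)$.

Each round accepts with probability at least $1/(2\sqrt e)>0.3$, whatever the task. The counts $k$ are i.i.d., with a fixed law that has a finite moment generating function. Chernoff bounds therefore give an absolute constant $C_0$ such that $B'$ simulated responses need more than $C_0B'$ real ones with probability $e^{-\Omega(B')}$.

Run Algorithm 1 on simulated responses, with budget $B'=\lfloor B/C_0\rfloor$. Return $+\infty$ if the real budget runs out, or if $B'<3$. This can only increase coverage, and it changes the coverage and the risk by at most $e^{-\Omega(B)}$ for large $B$. Part 1 follows from Theorem 2.

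For part 2, let $f(x)=2\Phi(x)-1$, where $\Phi$ is the standard normal distribution function. The sign of a $\mathcal N(x,1)$ variable has mean $f(x)$. A valid procedure for binary responses thus yields a valid procedure for Gaussian responses: feed it their signs and return $f^{-1}(\hat q)$. Outputs at or beyond $\pm1$ are mapped to $\pm\infty$.

If $\Delta\sim G$, then $f^{-1}(\Delta)$ has density $f'(x)\,g(f(x))$, which is regular. Since $f$ is increasing and bi-Lipschitz near the quantile, the two truncated risks agree up to constant factors. Theorem 3 now gives part 2. ∎

### A.5 Proof of Theorem 6

Let $\phi(x)=\bar G(x)-\alpha+g_*(x-q^*)$. On $[x_-,x_+]$ this function is convex and nonnegative, and $\phi(x)\sim\frac12|g'(q^*)|(x-q^*)^2$ as $x\to q^*$. We have
$$g_*(\mathbb E\bar q-q^*)=\big(\alpha-\mathbb E\bar G(\bar q)\big)+\mathbb E\phi(\bar q). \tag{12}$$
Since $\bar G(\bar q)\le\bar G(\hat q)$, the first term on the right is at least the overcoverage of $\hat q$, which is nonnegative.

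Along any subsequence on which (12) is $O(\rho_B^2)$, the overcoverage is therefore $o(\rho_B)$, and the second part of Theorem 3 applies. Given $\epsilon>0$, convexity shows that for small enough $\kappa$,
$$\mathbb E\phi(\bar q)\ge\big(\tfrac12|g'(q^*)|-\epsilon\big)\mathcal R_B .$$
Letting $\epsilon\to0$ proves the lower bound.

For Algorithm 1, coverage is exact, so the first term in (12) is at most $P(\hat q<x_-)=O(1/B)$. For small enough $\kappa$, the second term is at most
$$\big(\tfrac12|g'(q^*)|+\epsilon\big)\mathcal R_B+C\,P(|\hat q-q^*|>\kappa).$$
Theorem 2 completes the proof. ∎
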